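# A uniform gap and sharp constants for the critical Poincaré–Sobolev inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benguria, Vallejos and Van Den Bosch proved that the scale-invariant Poincaré–Sobolev inequality has a minimizer on every bounded $C^3$ domain, and conjectured that it has none on the square. We show that the optimal constant of every bounded open set lies below the half-space constant by an amount depending only on the dimension. Hence minimizers exist on all bounded $C^1$ domains, and on all bounded domains whose Lipschitz constant is below a dimensional threshold. We also prove the conjecture for the square. We obtain the sharp constant and non-existence of minimizers for all triangles, for several other polygons, and for the three-dimensional cube.

## 1. Introduction

Let $d\ge2$ and $q=2+4/d$. For a nonempty bounded open set $\Omega\subset\mathbb R^d$ put

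$$
G(\Omega,d)=\inf\frac{\int_\Omega|\nabla u|^2\,\left(\int_\Omega u^2\right)^{2/d}}{\int_\Omega|u-u_\Omega|^q},\qquad u_\Omega=\frac1{|\Omega|}\int_\Omega u .
$$

The infimum is over nonconstant real $u\in H^1(\Omega)\cap L^q(\Omega)$. It is invariant under rigid motions and dilations of $\Omega$. Subtracting the mean does not increase the quotient, so one may assume $u_\Omega=0$.

Let $G(d)$ be the sharp constant in

$$
\int_{\mathbb R^d}|\nabla u|^2\Big(\int_{\mathbb R^d}u^2\Big)^{2/d}\ge G(d)\int_{\mathbb R^d}|u|^q. \tag{1}
$$

By reflection, the sharp constant on a half-space is $H_d=2^{-2/d}G(d)$.

### Previous results

To my knowledge, the best results on attainment are those of Benguria, Vallejos and Van Den Bosch [2]:

* On bounded $C^3$ domains, $G(\Omega,d)<H_d$ and a minimizer exists. The proof expands the quotient at a point of positive mean curvature, following a suggestion of R. Frank. The gap it gives depends on $\Omega$.
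* Minimizers exist on elongated rectangles and on cubes of dimension $d\ge10$.
* There is no minimizer on the right isosceles triangle. This is their only example of non-existence for $d\ge2$.

In [1, 2] they conjectured that the square has no minimizer and that its constant is $G(2)/4\approx1.46$. In [1] they proved the lower bounds $0.40$ for the square and $0.71$ for the three-dimensional cube.

For mean-zero functions on the sphere $\mathbb S^2$ and the square torus $\mathbb T^2$, Ilyin, Laptev and Zelik [7] proved $\int u^4\le\frac{3\pi}{32}\int|\nabla u|^2\int u^2$. By reflection, this raises the lower bound for the square to $8/(3\pi)\approx0.85$. See [8] for other exponents and [11] for recent work on attainment on manifolds.

### New results

Call a bounded domain *$L$-Lipschitz* if each boundary point has a neighbourhood $U$ such that, after a rigid motion, $\Omega\cap U=\{x_1>h(x')\}\cap U$ for an $L$-Lipschitz function $h:\mathbb R^{d-1}\to\mathbb R$. There is no condition on the size of $U$. A bounded $C^1$ domain is $L$-Lipschitz for every $L>0$.

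**Theorem 1.** *For every $d\ge2$ there are constants $\tau_d,L_d>0$ with the following properties.*

*(a) Every nonempty bounded open set $\Omega\subset\mathbb R^d$ satisfies $G(\Omega,d)\le(1-\tau_d)H_d$.*

*(b) A minimizer exists on every bounded $L$-Lipschitz domain with $L<L_d$. In particular, one exists on every bounded $C^1$ domain.*

**Theorem 2.** *Let $\Omega$ be one of the following polygons, and let $\alpha$ be its smallest angle:*

* *any triangle;*
* *a parallelogram with sides $a\le b$ and $b/a\le2\sin\alpha/\alpha$, which includes the square, every rhombus, and rectangles of aspect ratio at most $4/\pi$;*
* *a regular $n$-gon with $n\le9$.*

*Then $G(\Omega,2)=\frac{\alpha}{2\pi}G(2)$, and there is no minimizer.*

The regular $n$-gon is $\tan(\pi/n)$-Lipschitz, so by Theorem 1 it does have a minimizer for large $n$. The proof of Theorem 2 also replaces $3\pi/32\approx0.295$ by the sharp constant $1/G(2)\approx0.171$ on $\mathbb S^2$ and $\mathbb T^2$ (Corollary 7).

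**Theorem 3.** *$G((0,1)^3,3)=G(3)/4\approx2.39$, and there is no minimizer.*

Theorem 3 uses the isoperimetric profile of the cube, determined in the 2026 preprints [4, 12] and stated in (12) below. Theorems 1 and 2 use only classical results. Cubes of dimension $4\le d\le9$ remain open.

## 2. Proof of Theorem 1

In this section, $c$, $C$ and their indexed versions denote positive constants depending only on $d$.

Inequality (1) has a smooth, positive, radially decreasing optimizer $Q$ with

$$-\Delta Q+Q=Q^{q-1},$$

and $Q$ and $\nabla Q$ decay exponentially [3, 13]. Put

$$\mathbb H=\{x_1>0\},\qquad N=\int_{\mathbb H}Q^q,\qquad W=|\nabla Q|^2+Q^2.$$

The Pohozaev identities give $\int_{\mathbb H}|\nabla Q|^2=\frac{d}{d+2}N$ and $\int_{\mathbb H}Q^2=\frac2{d+2}N$. Thus $\int_{\mathbb H}W=N$ and $H_d=\frac d{d+2}\big(\frac{2N}{d+2}\big)^{2/d}$. Maximizing $TM^{2/d}$ at fixed $T+M$ gives

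$$
TM^{2/d}\le H_dN\Big(\frac{T+M}{N}\Big)^{1+2/d}\qquad(T,M\ge0). \tag{2}
$$

Define the smooth radial function $k(x)=-Q(|x|)Q'(|x|)/|x|$. Then

$$
0\le k\le C_0W,\qquad \operatorname{div}(xk)=-\operatorname{div}(Q\nabla Q)=Q^q-W. \tag{3}
$$

The upper bound holds because $k\le W/2$ for $|x|\ge1$, while $k/W$ is continuous on the closed unit ball. The identity in (3) will give a differential inequality in the concentration scale, which replaces the curvature expansion of [2].

### Proof of (a)

Suppose that $G(\Omega,d)\ge(1-\tau)H_d$ with $0<\tau\le\frac12$. It suffices to prove $\tau\ge c$.

Rescale so that $\operatorname{diam}\Omega=1$, and choose two points of $\overline\Omega$ at distance $1$. The open balls of radius $\frac12$ around them are disjoint, so one of them contains at most half the volume of $\Omega$. After a rigid motion, the centre of that ball is $0$ and the other point is $e_1$. Thus

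$$
0\in\overline\Omega,\qquad |\Omega\cap B(0,\tfrac12)|\le\tfrac12|\Omega|,\qquad \Omega\subset B(e_1,1)\subset\mathbb H. \tag{4}
$$

**Step 1: a volume bound.** We claim that

$$
|\Omega\cap B(0,r)|\ge cr^d\qquad(0<r\le\tfrac12). \tag{5}
$$

This follows from a standard iteration; compare [5]. If $v$ is Lipschitz and vanishes outside $B(0,\frac12)$, then Hölder's inequality and (4) give $\|v_\Omega\|_{L^q(\Omega)}\le2^{-1/2}\|v\|_{L^q(\Omega)}$. Since $G(\Omega,d)\ge H_d/2$, it follows that

$$\int_\Omega|v|^q\le C\int_\Omega|\nabla v|^2\Big(\int_\Omega v^2\Big)^{2/d}.$$

Choose $y\in\Omega\cap B(0,r/2)$, and put $a(\rho)=\rho^{-d}|\Omega\cap B(y,\rho)|$ for $\rho\le r/2$. Taking $v=\min\{1,(2-2|x-y|/\rho)_+\}$ gives

$$a(\rho/2)\le C_1a(\rho)^{1+2/d}.$$

If $C_1a(r/2)^{2/d}\le\frac12$, iteration gives $a(2^{-j}r)\to0$. This is impossible because $y$ is an interior point. Hence $a(r/2)\ge(2C_1)^{-d/2}$, which proves (5).

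**Step 2: testing at every scale.** For $0<\varepsilon\le\frac12$ put $\Omega_\varepsilon=\varepsilon^{-1}\Omega\subset\mathbb H$ and

$$
e=e(\varepsilon)=\frac1N\int_{\Omega_\varepsilon}W,\qquad p=p(\varepsilon)=\frac1N\int_{\Omega_\varepsilon}Q^q .
$$

Both numbers lie in $[0,1]$. By (5), $|\Omega_\varepsilon\cap B(0,1)|\ge c$ and $|\Omega_\varepsilon|\ge c\varepsilon^{-d}$. Therefore $e\ge c_0$, and the mean $m$ of $Q$ over $\Omega_\varepsilon$ is at most $C\varepsilon^d$.

By convexity, $|Q-m|^q\ge Q^q-qmQ^{q-1}$. Use $Q$ as a test function for $G(\Omega_\varepsilon,d)=G(\Omega,d)$ and apply (2). This gives

$$(1-\tau)(p-C\varepsilon^d)\le e^{1+2/d}.$$

Since $e^{2/d}\le1-\frac2d(1-e)$, we obtain

$$
p-e\le-\frac{2c_0}{d}(1-e)+\tau+C\varepsilon^d. \tag{6}
$$

**Step 3: the differential inequality.** Define

$$
\Psi(\varepsilon)=\frac1N\int_{\mathbb H\setminus\Omega_\varepsilon}k=\frac1N\int_{\mathbb H\setminus\Omega}\varepsilon^{-d}k(x/\varepsilon)\,dx .
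$$

By (3), $0\le\Psi\le C_0(1-e)$. The last integral is over a fixed set, and $k$ and $x\cdot\nabla k$ decay exponentially by (3). We may therefore differentiate under the integral sign, with no regularity assumption on $\Omega$:

$$
\varepsilon\Psi'(\varepsilon)=-\frac1N\int_{\mathbb H\setminus\Omega_\varepsilon}\operatorname{div}(xk)=(1-e)-(1-p)=p-e .
$$

With $\nu=2c_0/(dC_0)$, inequality (6) yields

$$\varepsilon\Psi'+\nu\Psi\le\tau+C\varepsilon^d.$$

Multiply by $\varepsilon^{\nu-1}$ and integrate from $0$. Since $\Psi$ is bounded, there is no boundary term at $0$, and

$$
\Psi(\varepsilon)\le\tau/\nu+C\varepsilon^d. \tag{7}
$$

**Step 4: the enclosing ball.** By (4), $\Omega_\varepsilon\subset\{x_1>\varepsilon|x|^2/2\}$. Hence $\mathbb H\setminus\Omega_\varepsilon$ contains

$$\{x:\ |x|\ge1,\ 0<x_1/|x|<\varepsilon/2\}.$$

This set occupies a fraction at least $c\varepsilon$ of each sphere $|x|=\rho\ge1$. Since $k$ is radial and $\int_{|x|\ge1}k>0$, we get $\Psi(\varepsilon)\ge c\varepsilon$. Together with (7), this gives

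$$\tau\ge\nu(c\varepsilon-C\varepsilon^d)\qquad(0<\varepsilon\le\tfrac12).$$

As $d\ge2$, the right side is positive for some $\varepsilon$ depending only on $d$. ∎

### Proof of (b)

We use a continuous version of the localization in [2]. Put $L_d=(1-\tau_d)^{-1/2}-1$. For $L<L_d$, part (a) gives

$$G(\Omega,d)<K:=(1+L)^{-2}H_d.$$

The map $(x_1,x')\mapsto(x_1+h(x'),x')$ preserves volume and is $(1+L)$-Lipschitz. By the half-space inequality, (1), and compactness of $\partial\Omega$, there is therefore $\delta>0$ such that

$$
\int_\Omega|\nabla v|^2\Big(\int_\Omega v^2\Big)^{2/d}\ge K\int_\Omega|v|^q \tag{8}
$$

whenever $v\in H^1(\Omega)$ is supported in a ball of radius $\delta$.

Choose $\chi\in C_c^\infty(B(0,\delta))$ with $0\le\chi\le1$, so close to the indicator function of the ball that

$$K':=K\,\|\chi\|_q^q/\|\chi\|_2^2>G(\Omega,d).$$

Let $\int_\Omega u^2=1$. Apply (8) to $v=\chi(\cdot-y)u$, use $\int_\Omega v^2\le1$, and integrate over $y\in\mathbb R^d$. The cross term vanishes because $\int\chi\nabla\chi=0$. We obtain

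$$
\int_\Omega|\nabla u|^2+\frac{\|\nabla\chi\|_2^2}{\|\chi\|_2^2}\ge K'\int_\Omega|u|^q. \tag{9}
$$

Let $(u_n)$ be a minimizing sequence with mean zero and $\|u_n\|_2=1$. Then $\int|\nabla u_n|^2=(G(\Omega,d)+o(1))\int|u_n|^q$. By (9), the sequence is bounded in $L^q$, and hence in $H^1$.

Since $q$ is Sobolev-subcritical, a subsequence converges weakly in $H^1$ and strongly in $L^2$ and $L^q$. The limit has mean zero and $L^2$ norm one. By lower semicontinuity it is a minimizer. ∎

## 3. Rearrangement tools

Let $X$ be a bounded Lipschitz domain or a closed connected Riemannian manifold. We write $\operatorname{Per}$ for the perimeter relative to $X$. The first lemma is a standard form of the Pólya–Szegő principle.

**Lemma 4.** *Suppose $|X|=1$ and $\operatorname{Per}(E)\ge I(|E|)$ whenever $0<|E|<1$, where $I$ is positive and continuous on $(0,1)$. Let $u\in H^1(X)$, and let $f$ be the nonincreasing function on $(0,1)$ with the same distribution as $u$. Then $f$ is locally absolutely continuous and*

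$$\int_0^1I^2f'^2\le\int_X|\nabla u|^2 .$$

*Proof.* For $0<a<b<1$, the set $A=\{f(b)<u<f(a)\}$ has measure at most $b-a$. Also, $|\{u>t\}|\in[a,b]$ for $f(b)<t<f(a)$. The coarea formula and the Cauchy–Schwarz inequality give

$$\Big(\min_{[a,b]}I\Big)^2\,\frac{(f(a)-f(b))^2}{b-a}\le\int_A|\nabla u|^2 .$$

Sum over a partition of a compact subinterval of $(0,1)$; the corresponding sets $A$ are disjoint. The piecewise linear interpolants of $f$ are thus bounded in $H^1$ of that subinterval. Let the mesh tend to zero, use weak lower semicontinuity, and exhaust $(0,1)$. ∎

**Lemma 5.** *Let $v\ge0$ be nonincreasing on $(0,\rho)$. Let $Y\in C^1[0,\rho]$ be increasing, with $Y(0)=0$ and $Y(s)\le s+hs^2$ for some $h\ge0$. Then*

$$\int_0^\rho v^2Y'\le\int_0^\rho v^2+h\Big(\int_0^\rho v\Big)^2.$$

*Proof.* Put $\mu(t)=|\{v>t\}|$. The left side equals $\int_0^\infty2tY(\mu(t))\,dt$, and $\int_0^\infty 2t\mu(t)\,dt=\int v^2$. Since $t\mu(t)\le\int_0^t\mu$,

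$$\int_0^\infty2t\mu(t)^2\,dt\le\Big(\int_0^\infty\mu\Big)^2=\Big(\int_0^\rho v\Big)^2.\qquad∎$$

Finally, let $\omega_d$ be the volume of the unit ball. Applying (1) to $g(\omega_d|x|^d)$ gives

$$
d^2\omega_d^{2/d}\int_0^\infty y^{2-2/d}g'^2\,dy\,\Big(\int_0^\infty g^2\Big)^{2/d}\ge G(d)\int_0^\infty|g|^q. \tag{10}
$$

This holds for every locally absolutely continuous $g$ on $(0,\infty)$ for which both integrals on the left are finite, because a point is removable for $H^1$ when $d\ge2$.

## 4. Two dimensions

In dimension one, [1] treats the positive and negative parts of $u$ separately by rearrangement. In higher dimensions, the corresponding rearrangement inequality requires small support. We instead enlarge the level sets so that the Dirichlet integral stays controlled. This increases the $L^2$ norm of each part, but the mean-zero condition ensures that the other part pays for the increase.

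**Proposition 6.** *Let $X$ be two-dimensional with area $V$, and suppose that, for some $\alpha>0$,*

$$
\operatorname{Per}(E)^2\ge2\alpha|E|\,(1-|E|/V)\quad\text{for all measurable }E\subset X. \tag{11}
$$

*Then every nonzero $u\in H^1(X)$ with mean zero satisfies*

$$\int_X|\nabla u|^2\int_Xu^2>\frac\alpha{2\pi}G(2)\int_Xu^4 .$$

*Proof.* By scaling, assume $V=1$. Let $v$ be the nonincreasing rearrangement of $u_+$, and let $\rho=|\{u>0\}|\in(0,1)$. Put

$$Y(s)=\frac s{1-s},\qquad g(Y(s))=v(s).$$

This is stereographic projection, written in the area variable. Since $Y/Y'=s(1-s)$, Lemma 4 gives

$$\int_0^\infty yg'^2\,dy=\int_0^1s(1-s)v'^2\,ds\le\frac1{2\alpha}\int_X|\nabla u_+|^2 .$$

Since $Y'>1$ on $(0,1)$, we have $\int g^4>\int_X u_+^4$.

On $[0,\rho]$ we have $Y(s)\le s+s^2/(1-\rho)$. Moreover, $\int u_+=\int u_-$, and $u_-$ vanishes outside a set of measure $1-\rho$. Lemma 5 and the Cauchy–Schwarz inequality therefore give

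$$\int_0^\infty g^2\le\int_Xu_+^2+\frac1{1-\rho}\Big(\int_Xu_-\Big)^2\le\int_Xu^2 .$$

Inserting these three estimates in (10) yields

$$\frac{2\pi}\alpha\int_X|\nabla u_+|^2\int_Xu^2>G(2)\int_Xu_+^4.$$

Add the same inequality for $-u$. ∎

**Corollary 7.** *On $\mathbb S^2$ and on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$, every nonzero mean-zero $u\in H^1$ satisfies*

$$\int u^4<G(2)^{-1}\int|\nabla u|^2\int u^2,$$

*and the constant is sharp.*

*Proof.* On $\mathbb S^2$, inequality (11) with $\alpha=2\pi$ is the classical isoperimetric inequality. On $\mathbb T^2$, a set of area $s$ satisfies $\operatorname{Per}^2\ge\min\{4\pi s,4,4\pi(1-s)\}$ by [6], and this is at least $4\pi s(1-s)$. Sharpness follows by concentrating functions of $C_c^\infty(\mathbb R^2)$ at a point and subtracting their means. ∎

We next verify (11) for polygons.

**Lemma 8.** *Let $\Omega$ be a convex polygon with area $V$ and smallest angle $\alpha$. Then (11) holds if every pair of non-adjacent sides satisfies the applicable condition below.*

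*(i) If the sides are parallel, at distance $\ell$, then $\ell^2\ge\alpha V/2$.*

*(ii) Otherwise their lines bound a wedge $S\supset\Omega$ of opening $\beta$. If $B$ is the area of the component of $S\setminus\overline\Omega$ at the apex, then $4\alpha\beta B\ge(\alpha-\beta)^2V$.*

*Proof.* Put $\phi(E)=\big(2\alpha|E|(1-|E|/V)\big)^{1/2}$. This is a concave nondecreasing function of $\min\{|E|,V-|E|\}$ that vanishes at zero. Hence $\phi(E\triangle F)\le\phi(E)+\phi(F)$.

By smooth approximation in $BV$, the coarea formula and Sard's theorem, we may assume that the relative boundary of $E$ consists of finitely many disjoint smooth simple curves. Each curve is closed or joins two non-vertex points of $\partial\Omega$, and so divides $\Omega$ into two parts. Up to complementation and null sets, $E$ is the symmetric difference of one such part for each curve. It therefore suffices to treat a single curve, of length $\lambda$, and either of its two parts.

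We use the isoperimetric inequality in a wedge of opening $\beta\le\pi$: a set of finite area $A$ has relative perimeter at least $\sqrt{2\beta A}$ [9].

If the curve is closed, has both ends on one side, or joins adjacent sides, then it cuts off a part of area $s$ with $\lambda^2\ge2\alpha s$. This follows from the isoperimetric inequality in the plane, a half-plane, or the wedge at the common vertex, respectively.

If it joins parallel sides, then $\lambda^2\ge\ell^2\ge\alpha V/2\ge\phi(E)^2$.

In the remaining case, it cuts off from $S$ a region of area $B+s$, where $s$ is the area of one part of $\Omega$. Thus

$$\tfrac12\lambda^2-\alpha s(1-s/V)\ge\frac\alpha Vs^2-(\alpha-\beta)s+\beta B\ge0,$$

because the discriminant is nonpositive by (ii). ∎

### Proof of Theorem 2

For the upper bound, place the origin at a vertex of angle $\alpha$. Test with $\varphi(x/\varepsilon)$, where $\varphi\in C_c^\infty(\mathbb R^2)$ is radial and nonzero. The mean is $O(\varepsilon^2)$, while the $L^4$ norm has order $\varepsilon^{1/2}$. The quotient therefore tends to $\alpha/(2\pi)$ times the Euclidean quotient of $\varphi$. Letting $\varphi$ approach $Q$ gives $G(\Omega,2)\le\frac\alpha{2\pi}G(2)$, as in [2].

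The inequality in Proposition 6 is strict, so it gives both the reverse bound and non-attainment. It remains to check the conditions of Lemma 8.

A triangle has no non-adjacent sides.

For a parallelogram, $\ell\ge a\sin\alpha$ and $V=ab\sin\alpha$. Thus (i) follows from $b/a\le2\sin\alpha/\alpha$.

For the regular $n$-gon of inradius $1$, we have $V=n\tan(\pi/n)$ and $\alpha=(n-2)\pi/n$. For even $n$, condition (i) reads $(n-2)\pi\tan(\pi/n)\le8$. For $n=4,6,8$, the left side is less than $6.29$, $7.26$, $7.81$, respectively.

For sides $j$ steps apart, with $2\le j<n/2$, we have $\beta=(n-2j)\pi/n$ and $B=\tan(j\pi/n)-j\tan(\pi/n)$. Condition (ii) becomes

$$\frac{\tan(j\pi/n)}{\tan(\pi/n)}\ge j+\frac{n(j-1)^2}{(n-2)(n-2j)} .$$

The table lists all cases, with the left side rounded down and the right side rounded up.

| $(n,j)$ | (5,2) | (6,2) | (7,2) | (7,3) | (8,2) | (8,3) | (9,2) | (9,3) | (9,4) |
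|---|---|---|---|---|---|---|---|---|---|
| left | 4.236 | 3 | 2.603 | 9.097 | 2.414 | 5.828 | 2.305 | 4.758 | 15.581 |
| right | 3.667 | 2.75 | 2.467 | 8.6 | 2.334 | 5.667 | 2.258 | 4.715 | 15.572 |

This completes the proof. ∎

## 5. Proof of Theorem 3

The bound $G((0,1)^3,3)\le G(3)/4$ follows by concentration at a vertex [1, Lemma 4.1]. We show that the quotient of every nonzero mean-zero function is strictly larger than $G(3)/4$.

Put $\kappa=(9\pi/2)^{2/3}=5.8466\ldots$. We use the following theorem of Deng, Li and Liu [4, Theorem 1.1]. It was also obtained in [12], and partial results are due to Milman [10]. If $E\subset(0,1)^3$ and $s=\min\{|E|,1-|E|\}$, then

$$
\operatorname{Per}(E)^2\ge\min\{\kappa s^{4/3},\,\pi s,\,1\}=:\kappa\,w(s). \tag{12}
$$

The formula for $w$ changes at $s_1=4\pi/81=(\pi/\kappa)^3$ and at $s_2=1/\pi$. Extend $w$ to $(0,1)$ by $w(1-s)=w(s)$.

Let $\gamma=G(3)/(4\kappa)$. Since $9\omega_3^{2/3}=4\kappa$, inequality (10) reads

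$$
\gamma\int_0^\infty|g|^{10/3}\le\int_0^\infty y^{4/3}g'^2\,dy\,\Big(\int_0^\infty g^2\Big)^{2/3}. \tag{13}
$$

A Gaussian test function gives $G(3)\le\frac{3\pi}2(5/3)^{3/2}<10.14$, so $\gamma<0.44$.

### 5.1. An energy-preserving change of variables

Define $z$ on $(0,\frac12]$ by $z'=-1/(3w)$, with $z(s)=s^{-1/3}$ for $s\le s_1$. Integration gives

$$
z(s_2)=\frac\kappa\pi\Big(1-\frac13\log\frac{81}{4\pi^2}\Big)=1.4152\ldots,\qquad
z(\tfrac12)=z(s_2)-\frac\kappa3\Big(\frac12-\frac1\pi\Big)=1.0611\ldots
$$

Put $Y=z^{-3}$ and $Y(0)=0$. Then $Y'=Y^{4/3}/w$. Consequently, if $g(Y(s))=v(s)$ and $\rho\le\frac12$,

$$
\int_0^{Y(\rho)}y^{4/3}g'^2\,dy=\int_0^\rho wv'^2\,ds. \tag{14}
$$

The function $Y$ is $C^1$ and convex, with $Y'\ge1$. Indeed, $Y'=1$ on $[0,s_1]$. On $(s_1,s_2)$,

$$(\log Y')'=\frac1s\Big(\frac43(Y/s_1)^{1/3}-1\Big)>0.$$

On $[s_2,\frac12]$, the function $Y'=\kappa Y^{4/3}$ is increasing.

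We claim that

$$
Y(s)-s\le1.36\,s^3\ \text{ on }[0,s_2],\qquad Y(s)-s\le1.35\,s^2\ \text{ on }[0,\tfrac12]. \tag{15}
$$

The values of $z$ give $Y(s_2)-s_2<0.035$ and $Y(\frac12)-\frac12<0.3375$. On $[s_1,s_2]$, convexity gives

$$Y(s)-s\le0.22(s-s_1)\le0.22\cdot\frac{4s^3}{27s_1^2}\le1.36\,s^3.$$

This proves both bounds on $[0,s_2]$. On $[s_2,\frac12]$, the convex function $Y(s)-s$ lies below $1.35(s-\frac14)$, since it does so at both endpoints. As $s-\frac14\le s^2$, this proves (15).

### 5.2. Splitting the rearrangement

Let $u\in H^1((0,1)^3)$ be nonzero with mean zero, and let $f$ be its nonincreasing rearrangement. Replacing $u$ by $-u$ if necessary, assume $t:=f(\frac12)\ge0$. Then $r:=|\{f<0\}|$ lies in $(0,\frac12]$, and $f(1-r)=0$.

For the intervals $J_1=(0,\frac12)$, $J_2=(\frac12,1-r)$ and $J_3=(1-r,1)$, put

$$T_i=\int_{J_i}wf'^2,\qquad M_i=\int_{J_i}f^2,\qquad P_i=\int_{J_i}|f|^{10/3}.$$

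Let $T,M,P$ be the respective sums. Lemma 4 gives $\int|\nabla u|^2\ge\kappa T$, so it suffices to prove

$$
\gamma P<TM^{2/3}. \tag{16}
$$

Let $m=\int f_+=\int f_->0$. Monotonicity and the Cauchy–Schwarz inequality give

$$
m\ge\frac t2,\qquad M_3\ge\frac{m^2}r,\qquad M_1+M_2\ge\frac{m^2}{1-r},\qquad t^2\le T_2\int_r^{1/2}\frac{ds}w. \tag{17}
$$

**The interval $J_1$.** Put $R=1/z(\frac12)$, $b=1/r-1.35>0$ and $\lambda=6R^2/b$. Define $g(Y(s))=f(s)$ for $s\le\frac12$. Continue $g$ beyond $Y(\frac12)=R^3$ by

$$g(\xi^3)=\frac{tR}{\xi}\,e^{-\lambda(\xi-R)}\qquad(\xi\ge R).$$

Direct integration gives

$$\int_{R^3}^\infty g^2=\frac{3t^2R^2}{2\lambda}=\frac{bt^2}4\le bm^2$$

and

$$\int_{R^3}^\infty y^{4/3}g'^2=t^2\Big(\frac R3+\frac{R^4}b\Big)\le t^2\Big(0.315+\frac{0.79}b\Big).$$

By Lemma 5, (15) and (17),

$$\int_0^\infty g^2\le M_1+(1.35+b)m^2=M_1+m^2/r\le M.$$

Now (13), (14) and $Y'\ge1$ yield

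$$
\gamma P_1\le\big(T_1+(0.315+0.79/b)\,t^2\big)M^{2/3}. \tag{18}
$$

**The interval $J_2$.** Here $0\le f\le t$. If $t>0$, put $x=M_2/t^2\in[0,\frac12]$. Then $P_2\le xt^{10/3}$ and $m\ge t(\frac12+x)$. By (17), $M\ge4m^2\ge t^2(1+2x)^2$. Since $x(1+2x)^{-4/3}\le2^{-7/3}$ on $[0,\frac12]$ and $\gamma<0.44$, we obtain

$$
\gamma P_2\le0.09\,t^2M^{2/3}. \tag{19}
$$

This also holds when $t=0$.

**The interval $J_3$.** Define $\tilde g(Y(s))=-f(1-s)$ for $s\le r$, and set $\tilde g=0$ beyond $Y(r)$. Put $\widetilde M=\int\tilde g^2\ge M_3$. By (13), (14) and $Y'\ge1$,

$$
\gamma P_3\le T_3\widetilde M^{2/3}. \tag{20}
$$

Adding (18)–(20), we see that (16) follows from

$$
At^2<T_2+D,\quad\text{where }\ A=0.405+\frac{0.79\,r}{1-1.35\,r},\quad D=T_3\Big(1-(\widetilde M/M)^{2/3}\Big). \tag{21}
$$

### 5.3. Proof of (21)

**Case $r\ge1/\pi$.** Lemma 5 and (15) give $\widetilde M\le M_3+1.35m^2$. Since $1/(1-r)>1.35$, (17) gives $\widetilde M<M$. As $T_3>0$, it follows that $D>0$.

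By (17), $t^2\le\kappa(\frac12-r)T_2$. Also $r(\frac12-r)\le0.11(1-1.35r)$, because $r^2-0.6485r+0.11$ has negative discriminant. Hence

$$A\kappa(\tfrac12-r)\le5.85\,(0.405\cdot0.182+0.79\cdot0.11)<1.$$

Thus $At^2\le T_2$, which proves (21).

**Case $r<1/\pi$.** Here $A\le0.405+0.79/(\pi-1.35)<0.85$. Lemma 5 and the first bound in (15) give $\widetilde M\le M_3+1.36\,rm^2$. By (17), $\widetilde M\ge\pi m^2$ and

$$M-\widetilde M\ge\Big(\frac1{1-r}-1.36r\Big)m^2\ge(1-0.36r+r^2)m^2\ge0.96\,m^2 .$$

Write $z=z(r)$. The function $\tilde g(|x|^3)$ on $\mathbb R^3$ vanishes outside the ball of radius $1/z$, whose first Dirichlet eigenvalue is $\pi^2z^2$. Together with (14), this gives $T_3\ge\frac{\pi^2}9z^2\widetilde M$.

We use $1-\theta^{2/3}\ge\frac23(1-\theta)$, the monotonicity of $xy/(x+y)$ in each variable, and $m\ge t/2$ with $m>0$. They give

$$
D\ge\frac{2\pi^2}{27}z^2\,\frac{\widetilde M(M-\widetilde M)}M\ge\frac{2\pi^2}{27}\cdot\frac{0.96\pi}{\pi+0.96}\,z^2m^2>0.134\,z^2t^2 .
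$$

Put $\zeta=z-1.06>0$. Since $\int_r^{1/2}ds/w=3(z-z(\frac12))\le3\zeta$, (17) gives $T_2\ge t^2/(3\zeta)$. Moreover, $z^2\ge3.8z-3.61=3.8\zeta+0.418$. Therefore

$$
\frac1{3\zeta}+0.134z^2\ge2\sqrt{\frac{0.134\cdot3.8}3}+0.134\cdot0.418>0.87 .
$$

It follows that $T_2+D>0.87t^2\ge At^2$. This proves (21), hence (16) and Theorem 3. ∎
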